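# Exact phase boundary and mobility edges of the Aubry-André-Harper model with power-law quasiperiodic potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the non-reciprocal Aubry-André-Harper (AAH) chain with potential $V[\cos(2\pi\beta i)]^p$, for which Wang, You, Xu and Sun numerically found a mixed phase at $p=3,4$. We prove that this phase exists for every $p\ge3$, every irrational $\beta$ and every non-reciprocity $g\ge0$. Localization begins at the spectral edge, at a unique coupling $V_1$. In a window $V_1<V<V_2$ there is exactly one mobility edge for even $p$, and exactly one symmetric pair for odd $p$. The edge moves analytically and monotonically with $V$ and obeys explicit $\beta$-independent bounds. For $g>0$, the spectrum cannot become real before $V_2$, so the $\mathcal{PT}$ transition coincides with the onset of localization only for $p=1,2$. The proofs are non-perturbative and rest on a nonnegative matrix hidden in the Aubry dual of the model.

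## I. Introduction

A random potential localizes all states of a one-dimensional chain, whereas a quasiperiodic one can produce a localization transition. In the AAH model, self-duality forces all states to localize at the same coupling [1]. Other potentials can have a mobility edge, an energy that separates extended from localized states.

Mobility edges are known exactly in specially constructed models [2,3], and coexistence of extended and localized states has been proved for sharply peaked potentials [4]. For potentials with several harmonics, there are sufficient conditions for subcritical behavior [5] and approximate formulas for the edge [6]. Avila's global theory [7] and its dual form [8] classify each energy, but they do not determine how the classes are arranged along the spectrum.

Non-reciprocal hopping adds a transition between complex and real spectra [9]. It is controlled by the Lyapunov exponent of the Hermitian chain [10,11], and in the AAH model it coincides with the localization transition [12]. Wang, You, Xu and Sun [13] examined this coincidence for the potential $V\cos^p$. From finite rings with $p=3,4$ and quadratic irrational $\beta$, they concluded that a mixed phase appears for $p\ge3$ and that the $\mathcal{PT}$ transition lies at its upper end. They also observed mobility edges at gap labels.

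Here we prove the existence of the mixed phase for all $p\ge3$, $\beta$ and $g$. We also determine its lower boundary, count its mobility edges throughout a window, and show that the gap-label rule cannot hold at every coupling. To our knowledge, none of these results was available for any $p\ge3$. The key observation is that an exterior power of the dual transfer matrix is nonnegative at all energies above the free band. Such positivity is classical for cyclic differential systems [14]. We combine it with the duality formulas of Refs. [8,15] and Kingman's convexity argument [16].

Section II introduces the model, and Sec. III constructs the nonnegative matrix. Section IV derives the phase diagram, and Sec. V concludes. The appendices contain the algebraic construction and two estimates.

## II. Model

With unit hopping, the Hamiltonian acts as

$$
(H_g\psi)_i=-e^{-g}\psi_{i+1}-e^{g}\psi_{i-1}+V\cos^p[2\pi(\beta i+\phi)]\,\psi_i , \tag{1}
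$$

where $V>0$, $g\ge0$ and $\beta$ is irrational. We set

$$
a=\frac{V}{2^p},\qquad 
(\sigma,d)=\begin{cases}(1,\,p),&p\text{ odd},\\ (2,\,p/2),&p\text{ even}.\end{cases}
$$

The potential is then a trigonometric polynomial of degree $d$ and leading coefficient $a$, sampled at frequency $\sigma\beta$. Note that $d\ge2$ exactly when $p\ge3$.

Let $\Sigma$ be the spectrum of $H_0$ on the infinite chain, $E_+=\max\Sigma$, and $\nu$ the density-of-states measure. They do not depend on $\phi$, and $\nu$ has no atoms and has support $\Sigma$. Appendix B proves three elementary facts.

- **(M1)** For even $p$, $\Sigma\subset[-2,E_+]$. For odd $p$, $\Sigma$ and $\nu$ are symmetric under $E\to-E$.
- **(M2)** $\Sigma$ intersects $[-\sqrt2,\sqrt2]$.
- **(M3)** $E_+(V)$ is continuous and strictly increasing, and $V\le E_+\le V+2$. Moreover $E_+\ge2+b(V)$, where $b>0$ is continuous and independent of $\beta$.

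## III. Methods

### A. Lyapunov exponents and duality

The Lyapunov exponent of $H_0$ is $\gamma(E)=\int\ln|E-E'|\,d\nu(E')$. It is continuous on the real line [17], and hence, being a logarithmic potential, on the complex plane.

Let $S$ be the lattice shift and $w(y)=2\cos2\pi y$. The Aubry dual of $H_0\psi=E\psi$ is

$$
(S+S^{-1})^p u_n=r(y+n\beta)\,u_n,\qquad r=\frac{E-w}{a},\qquad n\in\sigma\mathbb Z. \tag{2}
$$

This recursion has order $2d$. Its Lyapunov exponents per step are $\pm\chi_j$, with $0\le\chi_1\le\dots\le\chi_d$. We use two known results, valid for real $E$ and all irrational frequencies.

1. The Haro–Puig formula [15] states that $\gamma=\ln a+\chi_1+\dots+\chi_d$.
2. By Ref. [8], $E\in\Sigma$ if and only if $\gamma\chi_1=0$. The energy is subcritical if $\gamma=0<\chi_1$ and supercritical if $\chi_1=0<\gamma$. Avila's acceleration equals the number of vanishing $\chi_j$.

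Our central quantity is

$$
\Gamma(E,V)=\gamma-\chi_1=\ln a+\chi_2+\dots+\chi_d . \tag{3}
$$

On $\Sigma$ we have $\gamma=\max(\Gamma,0)$, and $\Gamma<0$ characterizes subcritical energies. For odd $p$, $\Gamma$ is even in $E$, because Eq. (2) is invariant under $E\to-E$, $y\to y+\frac12$, $u_n\to(-1)^nu_n$.

We call $E\in\Sigma$ **localized** if $\Gamma>g$ and **extended** if $\Gamma<g$. At $g=0$ this is Avila's supercritical/subcritical classification. At $g>0$ it is the Hatano–Nelson criterion $\gamma\gtrless g$.

For $p=1,2$, Eq. (3) gives $\Gamma=\ln a$, which recovers the direct transition at $V=2^pe^g$. From now on $p\ge3$.

### B. A nonnegative transfer matrix

**Lemma 1.** There is a square matrix $M(x,x')$ of size $\binom{2d}{d-1}$, whose entries are polynomials with nonnegative coefficients, with the following properties. For a continuous 1-periodic function $r$, put $r_n=r(y+n\beta)$ and

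$$
M_N(y)=M(r_{2N-2},r_{2N-1})\cdots M(r_0,r_1).
$$

(a) The exponents of the recursion (2) satisfy

$$
\chi_2+\dots+\chi_d=\lim_{N\to\infty}\frac{\sigma}{2N}\int_0^1\ln\|M_N(y)\|\,dy .
$$

(b) If $r=(E-w)/a$ with $E\ge2$, then for some $K$ all entries of $M_K(y)$ are strictly positive for every $y$.

The proof is in Appendix A. For example, at $p=4$,

$$
M(x,x')=\begin{pmatrix}1&1&1&0\\0&1&1&0\\x&0&1&1\\x&0&0&1\end{pmatrix}.
$$

For a continuous, strictly positive matrix cocycle over a compact base, the top Lyapunov exponent is simple and depends real-analytically on the cocycle [18]. Hence $\Gamma$ is real-analytic in $(E,V)$ near every point with $E\ge2$. Since $M$ is the $(d-1)$th exterior power of the dual transfer matrix, simplicity means

$$
\chi_1<\chi_2\qquad(E\ge2). \tag{4}
$$

All spectral energies with $|E|\ge2$ are therefore of Type I in the sense of Ref. [19], at every coupling.

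Let $Z_N(r_0,\dots,r_{2N-1})$ be the sum of the entries of $M_N$. It is a polynomial with nonnegative coefficients. For continuous $r\ge0$, define

$$
\Phi[r]=\lim_{N\to\infty}\frac{\sigma}{2N}\int_0^1\ln Z_N\,dy .
$$

By Lemma 1(a),

$$
\Gamma=\ln a+\Phi[(E-w)/a]\qquad(E\ge2). \tag{5}
$$

For a constant $r=x$, Eq. (2) is solved by $u_n=z^n$ with $z+z^{-1}=\zeta$ and $\zeta^p=x$. The quantity $h(\zeta)=\big|\ln|z|\big|$ satisfies

$$
\cosh h(\zeta)=\tfrac14\big(|\zeta-2|+|\zeta+2|\big).
$$

The squared bracket equals $2|\zeta|^2+8+2|\zeta^2-4|$, so at fixed $|\zeta|$ the smallest $h$ belongs to real $\zeta$. Omitting that exponent gives

$$
\Phi_0(x)\equiv\Phi[x]=\sigma\sum_{j=1}^{d-1}h\big(x^{1/p}e^{2\pi ij/p}\big). \tag{6}
$$

Along a nonreal line through the origin, $|\zeta-2|+|\zeta+2|$ is even and strictly convex. Thus $\Phi_0$ is strictly increasing. Also, $\Phi_0(x)=O(x^{1/p})$ as $x\to0$, and $\Phi_0(x)=(1-1/d)\ln x+o(1)$ as $x\to\infty$.

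**Lemma 2.** The functional $\Phi$ is nondecreasing in $r$ and invariant under translations of $r$. For $0<s<1$ it satisfies

$$
\Phi[r^s\tilde r^{\,1-s}]\le s\,\Phi[r]+(1-s)\,\Phi[\tilde r]. \tag{7}
$$

If $\ln r$ is integrable, then

$$
\Phi_0\big(e^{\int\ln r}\big)\le\Phi[r]\le\Phi_0(\max r). \tag{8}
$$

*Proof.* Monotonicity and the upper bound follow from the sign of the coefficients of $Z_N$. Translation invariance follows from the integral over $y$. Hölder's inequality, applied to the sum of monomials, gives Eq. (7). It also shows that $\ln Z_N$ is convex in the variables $\ln r_n$. Each $\ln r_n$ has mean $\int\ln r$, so Jensen's inequality gives the lower bound. ∎

## IV. Results

### A. Mobility edge and onset of localization

We first show that energies localize in a definite order.

**Proposition.** For $E=2\cosh\eta\ge2$, with $\eta\ge0$,

$$
\ln a+\Phi_0(e^\eta/a)\le\Gamma(E,V)\le\ln a+\Phi_0\big((E+2)/a\big), \tag{9}
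$$

$$
\partial_E\Gamma>0,\qquad 1/d\le V\partial_V\Gamma<1 . \tag{10}
$$

Inside the free band,

$$
\Gamma(E,V)\le\Gamma(2,V)\qquad(|E|\le2). \tag{11}
$$

*Proof.* Equation (9) follows from Eqs. (5) and (8), because $\int\ln(E-w)=\eta$.

Next, put $r=(E-w)/a$ and $f(s)=\Phi[e^sr]$. This function is analytic by Eq. (5), and convex by Eq. (7). By Eq. (8), it is strictly positive and tends to $0$ as $s\to-\infty$. Hence $\rho=f'(0)>0$. The same bound gives $f(s)\le(1-1/d)s+O(1)$ as $s\to\infty$, so $\rho\le1-1/d$.

Equation (5) now yields $V\partial_V\Gamma=1-\rho$. For $\delta>0$ we have

$$
E+\delta-w\ge\Big(1+\frac{\delta}{E+2}\Big)(E-w),
$$

and monotonicity of $\Phi$ gives $\partial_E\Gamma\ge\rho/(E+2)$. This proves Eq. (10).

For $|E|\le2$ the function $r$ can change sign. Since the entries of $M_N$ have nonnegative coefficients, the sum of their absolute values is at most $Z_N(|r_0|,\dots,|r_{2N-1}|)$. Thus $\Gamma\le\ln a+\Phi[|r|]$. Writing $E=2\cos2\pi\kappa$, we have the identity

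$$
|E-w(y)|=4\,|\sin\pi(y+\kappa)\sin\pi(y-\kappa)|=\sqrt{[2-w(y+\kappa)]\,[2-w(y-\kappa)]}.
$$

Equation (7) with $s=\frac12$ and translation invariance give $\Phi[|r|]\le\Phi[(2-w)/a]$. This is Eq. (11). ∎

**Theorem 1.** Let $p\ge3$, let $\beta$ be irrational, and let $g\ge0$. The equations

$$
\Gamma\big(E_+(V_1),V_1\big)=g,\qquad \Gamma(2,V_2)=g \tag{12}
$$

have unique solutions, and $0<V_1<V_2<2^pe^g$.

(i) For $V<V_1$, all of $\Sigma$ is extended. For every $V>V_1$, the edge $E_+$ is localized.

(ii) For $V_1<V<V_2$, the equation $\Gamma(E_c,V)=g$ has a unique solution $E_c\in(2,E_+)$. An energy $E\in\Sigma$ is extended if $|E|<E_c$ and localized if $|E|>E_c$. Both sets have positive $\nu$-weight. The function $E_c(V)$ is real-analytic and decreases strictly from $E_+(V_1)$ to $2$.

(iii) For $V>V_2$, all $E\in\Sigma$ with $|E|\ge2$ are localized. For $V>2^pe^g$, all of $\Sigma$ is localized.

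*Proof.* By Eq. (10) and (M3), both $\Gamma(E_+(V),V)$ and $\Gamma(2,V)$ are continuous and strictly increasing in $V$. By Eq. (9), both exceed $\ln a$. Both tend to $-\infty$ as $V\to0$, because the upper bound in Eq. (9) is $d^{-1}\ln V+O(1)$. The roots therefore exist, are unique, and lie below $2^pe^g$. Since $E_+>2$, the first function is strictly larger than the second, so $V_1<V_2$.

Equations (10) and (11), together with (M1) and the evenness of $\Gamma$ for odd $p$, show that $\Gamma$ attains its maximum over $\Sigma$ at $E_+$. This proves (i).

For $V_1<V<V_2$ we have $\Gamma(2,V)<g<\Gamma(E_+,V)$. Equation (10) gives a unique $E_c$ and classifies all spectral energies with $|E|\ge2$. By Eq. (11), all remaining ones are extended. The open set $|E|<E_c$ meets $\Sigma$ by (M2), and the open set $|E|>E_c$ contains $E_+$. Both have positive weight, because $\Sigma$ is the support of $\nu$. Analyticity and monotonicity of $E_c$ follow from Eq. (10) and the implicit function theorem. Its limiting values follow from Eq. (12).

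The first claim of (iii) follows from Eq. (10). The second follows from $\Gamma\ge\ln a$, which gives Herman's bound [20]. ∎

By (M1), the window contains exactly one mobility edge for even $p$, and exactly the pair $\pm E_c$ for odd $p$. The edge may lie in a gap. On its localized side, the inverse localization length $\gamma-g$ vanishes linearly in $|E|-E_c$, because $\partial_E\Gamma>0$.

At $g=0$, this classification also determines the spectral type for almost every $\beta$, including all quadratic irrationals, and almost every $\phi$. The part $|E|<E_c$ is subcritical, and therefore purely absolutely continuous by Avila's almost reducibility theory [21]. On the part $|E|>E_c$, Eq. (4) shows that the acceleration is one. For even analytic potentials at these frequencies and phases, Han and Schlag proved that supercritical energies of acceleration one carry pure point spectrum with exponentially decaying eigenfunctions [22].

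Equation (9) also locates the edge explicitly. Define $Q=a\,\Phi_0^{-1}(g-\ln a)$. Evaluating Eq. (9) at $E_c=2\cosh\eta_c$ gives $e^{\eta_c}\le Q\le E_c+2$. For every irrational $\beta$, therefore,

$$
Q-2\le E_c\le Q+Q^{-1}. \tag{13}
$$

For $p=4$, Eq. (6) reads $\Phi_0(x)=2\,\mathrm{arsinh}(x^{1/4}/2)$, so

$$
Q=\frac{(e^g-a)^4}{a\,e^{2g}},\qquad a=\frac V{16}.
$$

No choice of frequency can make the window arbitrarily narrow. Appendix C proves that $V_2/V_1\ge1+\delta(p,g)$, with $\delta>0$ independent of $\beta$.

Finally, let $\tau(V)=\nu((E_c,\infty))$ be the fraction of states above the edge, for $V_1<V<V_2$. It is continuous, because $\nu$ has no atoms and depends weakly continuously on $V$. It is positive, and it tends to zero as $V\to V_1$.

It is also nondecreasing. Suppose that, on a finite open chain, $H_0-E$ with $E>2$ is positive on some subspace. The hopping term is bounded by 2, so the potential is positive on that subspace, and increasing $V$ preserves the positivity of $H_0-E$. By the min-max principle, $\nu((E,\infty))$ is nondecreasing in $V$. Since $E_c$ decreases, the claim follows.

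While $E_c$ moves through a gap, $\tau$ is locked to a gap label in $\mathbb Z+\sigma\beta\mathbb Z$ [23]. This accounts for the observation in Ref. [13]. However, $\tau$ takes every value in an interval, while the labels are countable. The gap-label rule thus fails for uncountably many couplings.

### B. $\mathcal{PT}$-symmetry breaking and phase diagram

For $g>0$ we use two known results. The spectrum of $H_g$ on the infinite chain is [11]

$$
\{E\in\mathbb C:\gamma(E)=g\}\ \cup\ \{E\in\Sigma:\gamma(E)>g\}. \tag{14}
$$

The eigenvalue distribution of a ring of $L$ sites converges, as $L\to\infty$, to [10]

$$
\mu_g=\frac1{2\pi}\nabla^2\max(\gamma,g). \tag{15}
$$

We write $\mathrm{DOS}=\mu_g(\mathbb C\setminus\mathbb R)$. This is the fraction of complex eigenvalues used in Ref. [13], with $L\to\infty$ taken before the threshold on $|\mathrm{Im}\,E|$ is sent to zero.

**Theorem 2.** Let $p\ge3$, let $\beta$ be irrational, and let $g>0$.

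(i) The spectrum of $H_g$ contains nonreal points for every $V<V_2$ and is real for every $V\ge2^pe^g$. Every $\mathcal{PT}$ transition lies in $[V_2,2^pe^g]$, strictly above the onset of localization.

(ii) $\mathrm{DOS}=1$ for $V\le V_1$. For $V_1<V<V_2$,

$$
\mathrm{DOS}=\nu\big((-E_c,E_c)\big),
$$

which is continuous, nonincreasing in $V$, and strictly between 0 and 1.

(iii) As $g\to\infty$, uniformly in $\beta$,

$$
V_1e^{-g}\to 2^pe^{-\Phi_0(2^p)},\qquad V_2e^{-g}=2^p\big[1-O(e^{-g/p})\big]. \tag{16}
$$

*Proof.* (i) As shown in Ref. [11], the spectrum is real exactly when no energy is extended. Indeed, if $\gamma\ge g$ on $\Sigma$, the minimum principle gives $\gamma>g$ off $\Sigma$, and the set (14) equals $\Sigma$. If instead $\gamma(E_0)<g$ for some $E_0\in\Sigma$, then $\gamma(E_0+is)$ reaches $g$ at some $s>0$. For $V<V_2$, such an $E_0$ exists by (M2) and Eq. (11). For $V\ge2^pe^g$, we have $\gamma\ge\ln a\ge g$.

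(ii) By Eq. (15), $\mu_g=\nu$ on the open set $\gamma>g$, and $\mu_g=0$ on the open set $\gamma<g$. The real points with $\gamma=g$ form a countable set. On $\Sigma$ there are at most two, by the Proposition. In each component of $\mathbb R\setminus\Sigma$ there are at most two, because $\gamma$ is strictly concave there. The measure $\mu_g$ has no atoms, since its potential is finite everywhere. Hence $\mu_g(\mathbb R)=\nu(\{\gamma>g\})$.

This weight is zero for $V\le V_1$. In the window it equals $\tau$ for even $p$ and $2\tau$ for odd $p$. The claims follow from Theorem 1(ii) and the properties of $\tau$.

(iii) The upper bound in Eq. (9), with $E_+\le V+2$, forces $V_1\to\infty$ uniformly in $\beta$. At $E=E_+$, (M3) gives $(V-2)/a\le r\le(V+4)/a$. Thus $r\to2^p$ uniformly, and Eqs. (5) and (8) give the first limit. At $V=V_2$, Eq. (9) gives $0<g-\ln a\le\Phi_0(4/a)=O(a^{-1/p})$, which is the second statement. ∎

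At large $g$, the window of Theorem 1 therefore covers the whole mixed phase, except for an interval of relative length $O(e^{-g/p})$. The ratio of any $\mathcal{PT}$ transition point to $V_1$ tends to $e^{\Phi_0(2^p)}$. This limit equals

$$
1+\sqrt3+\sqrt{3+2\sqrt3}\approx5.27\quad(p=3),\qquad 3+2\sqrt2\approx5.83\quad(p=4).
$$

## V. Conclusion

We have shown that the power-law AAH chain has a mixed phase for every $p\ge3$, every irrational frequency and every non-reciprocity. The extended phase ends at a unique coupling and does not reappear. A single mobility edge, or a symmetric pair, then moves monotonically from the spectral edge to the edge of the free band. Within this family, the $\mathcal{PT}$ transition and the onset of localization coincide only when the potential has a single harmonic.

One question remains open. For $V_2\le V<2^pe^g$, any remaining extended energies lie in $|E|\le2$, where our argument gives only the upper bound (11). We have not counted the mobility edges in that region, nor proved that the $\mathcal{PT}$ transition there is unique.

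## Appendix A: Construction of the nonnegative matrix

**Cyclic form.** Let $u$ solve Eq. (2). Put $u^{(j)}=(S+S^{-1})^ju$ for $0\le j<p$, and extend this definition $p$-periodically in $j$. For $0\le j<2d$ and $n+j$ odd, Eq. (2) becomes

$$
u^{(j)}_{n+1}=-u^{(j)}_{n-1}+c_{j,n}\,u^{(j+1)}_n,\qquad 
c_{j,n}=\begin{cases}r_n,&p\mid j+1,\\1,&\text{otherwise}.\end{cases}
$$

Only values $u^{(j)}_m$ with $m+j$ even occur. For even $p$, these involve $u$ only on $2\mathbb Z$, as required.

Set $x_{j,m}=(-1)^{(m+j)/2}u^{(j)}_m$. Since $p$ divides $2d$, we obtain

$$
x_{j,n+1}=x_{j,n-1}+c_{j,n}\,x_{j+1,n},\qquad x_{2d,n}=(-1)^dx_{0,n}. \tag{A1}
$$

For even $n$, define

$$
X_n=(x_{0,n},\,x_{1,n-1},\,x_{2,n},\,\dots,\,x_{2d-1,n-1})^{\mathsf T}.
$$

The usual state vector $U_n$ consists of the $2d$ values $u_m$ with $m\in\sigma\mathbb Z$ and $n-p\le m<n+p$. If the components of $X_n$ are listed by increasing $j\bmod p$, each contains exactly one new $u_m$, with coefficient $\pm1$. Hence $X_n=(-1)^{n/2}CU_n$ for a constant invertible matrix $C$.

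Let $e_0,\dots,e_{2d-1}$ be the standard basis. Put $P_j=e_je_{j+1}^{\mathsf T}$ for $j<2d-1$, and $P_{2d-1}=(-1)^de_{2d-1}e_0^{\mathsf T}$. Applying Eq. (A1) first to odd $j$ and then to even $j$ gives $X_{n+2}=BX_n$, where

$$
B=\prod_{j\text{ even}}(1+c_{j,n+1}P_j)\prod_{j\text{ odd}}(1+c_{j,n}P_j).
$$

Up to sign, $B$ is conjugate by $C$ to the transfer matrix of Eq. (2) from $n$ to $n+2$. Its exponents are therefore $\pm2\chi_j/\sigma$.

Define $M(r_n,r_{n+1})=\wedge^{d-1}B$. Its top exponent is the sum of the $d-1$ largest exponents of $B$, namely $(2/\sigma)(\chi_2+\dots+\chi_d)$. This proves Lemma 1(a).

**Signs.** Identify the ordered basis of the exterior power with configurations of $d-1$ hard-core particles on a ring of $2d$ sites. Since $P_j$ has rank one,

$$
\wedge^{d-1}(1+cP_j)=1+cJ_j .
$$

Here $J_j$ moves a particle from site $j+1$ to site $j$, and gives zero if that move is impossible.

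For $j<2d-1$, the move preserves the order of the particles and has sign $+1$. For $j=2d-1$, the particle at site $0$ passes the other $d-2$ particles in the wedge product. The total sign is then $(-1)^d(-1)^{d-2}=+1$. All $J_j$ are therefore nonnegative, and the entries of $M$ are polynomials with nonnegative coefficients.

**Strict positivity.** Consider the directed graph whose vertices are the $K=\binom{2d}{d-1}$ configurations and whose edges are the allowed moves. It is weakly connected, because every configuration can slide to $\{0,\dots,d-2\}$. At each vertex, the in-degree and out-degree both equal the number of blocks of consecutive particles. The graph is therefore strongly connected.

For $r_n,r_{n+1}\ge0$, we have entrywise $M\ge1+\epsilon\sum_jJ_j$, where $\epsilon=\min(1,r_n,r_{n+1})$. A product of $K-1$ factors with $\epsilon>0$ is thus strictly positive, and inserting a factor with $\epsilon=0$ cannot decrease it.

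For $E>2$, all $r_n$ are positive. For $E=2$, $r_n$ vanishes only when $y+n\beta$ is an integer, which happens for at most one $n$. In both cases $M_K(y)$ is strictly positive. This proves Lemma 1(b). ∎

## Appendix B: Elementary spectral bounds

For even $p$ the potential is nonnegative, so $H_0\ge-2$. For odd $p$, the transformation $\psi_i\to(-1)^i\psi_i$, $\phi\to\phi+\frac12$ sends $H_0$ to $-H_0$. This proves (M1).

At $\phi=\frac14$, the potential vanishes at site $0$. Then $\|H_0\delta_0\|=\sqrt2$, which proves (M2).

At $\phi=0$, we have $\langle\delta_0,H_0\delta_0\rangle=V$. Together with $\|H_0\|\le V+2$, this gives $V\le E_+\le V+2$.

For the remaining bound, let $m_k=\int_0^1\cos^k(2\pi x)\,dx$, and use trial states truncated to long intervals. For even $p$, the state $(-1)^i$ gives $E_+\ge2+Vm_p$. For odd $p$, take $(-1)^i\{1+s\cos^p[2\pi(\beta i+\phi)]\}$. Using $m_p=m_{3p}=0$, we find

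$$
E_+-2\ge\frac{(2sV-4s^2)\,m_{2p}}{1+s^2m_{2p}}=\frac{4V^2m_{2p}}{16+V^2m_{2p}}\qquad\text{at }s=\frac V4 .
$$

These bounds define $b(V)$.

Finally, $E_+(V)$ is a supremum of affine functions, so it is convex and continuous. Since $E_+(V)>E_+(0)=2$ for all $V>0$, it is strictly increasing. This proves (M3).

## Appendix C: Frequency-independent width of the mixed phase

Set $a=V_1/2^p$, $r=(2-w)/a$ and $c=[E_+(V_1)+2]/4$. Then $E_+-w\ge c\,(2-w)$. Monotonicity of $\Phi$ and convexity of $f(s)=\Phi[e^sr]$ give

$$
g=\Gamma(E_+,V_1)\ge\Gamma(2,V_1)+f'(0)\ln c .
$$

On the other hand, Eq. (10) gives

$$
g=\Gamma(2,V_2)\le\Gamma(2,V_1)+\ln(V_2/V_1).
$$

Convexity also gives $f'(0)\ge(\Phi[r]-\Phi[r/8])/\ln8$. Bounding these two terms by Eq. (8) and using (M3), we obtain

$$
\ln\frac{V_2}{V_1}\ge\frac{\Phi_0(1/a)-\Phi_0\big(1/(2a)\big)}{\ln8}\,\ln\Big(1+\frac{b(V_1)}4\Big).
$$

The right-hand side is a positive continuous function of $V_1$ alone. The conditions $V_1<2^pe^g$ and $g\le\ln a+\Phi_0((V_1+4)/a)$ confine $V_1$ to a compact subinterval of $(0,\infty)$ that does not depend on $\beta$. Taking the minimum over this interval gives $V_2/V_1\ge1+\delta(p,g)$. ∎
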